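# Shift-free modular tunable coupler for superconducting circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tunable interconnect is easiest to scale when its control changes one coupling and nothing else. The double-transmon coupler (DTC) has a zero-coupling point that is nearly independent of the qubits, but its control flux moves the qubit frequencies about as much as it changes their coupling. We propose a polyphase coupler, with $M\ge3$ islands in place of each DTC transmon, in which one flux $\theta$ acts as a rotation angle between degenerate pairs of modes. In the harmonic circuit, including junction capacitances and counter-rotating terms, the self-response at each port is exactly independent of $\theta$ at all frequencies, and the transfer response is exactly proportional to $\sin\theta$. The whole tuning curve is thus internally defined. The design uses four active modes, which we prove to be the minimum. For the full nonlinear quantum circuit we prove that the coupler-induced flux dependence of an isolated qubit level starts at order $M$ in the coupling junction energy. With inductive shunts it is exponentially small in $M$ at fixed harmonic coupling.

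## I. Introduction

Flux-tunable couplers underlie many of the best two-qubit gates in superconducting circuits. Some divide a current between inductive branches [1], and others balance a direct interaction against a virtual one [2]. In the latter case the bias that turns the coupling off depends strongly on the qubits.

The DTC of Campbell et al. [3] and Goto [4] largely removes this dependence by joining two transmons with a flux-biased junction. It has delivered a 99.90% controlled-Z gate [5] and a parametric iSWAP with about 99.8% fidelity [6]. Related designs extend its range [7], replace its transmons by resonators [8], or improve qubit localization [9]. A capacitively shunted version idles at a flux sweet spot, although its zero then depends on the qubit frequencies [10].

The DTC's modularity concerns one bias only. When a single inductive element is tuned, the changes in the qubit frequencies and in their coupling obey, to leading order,

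$$\delta\omega_a\,\delta\omega_b=(\delta g_{\rm eff})^2 . \tag{1}$$

This relation is familiar from parametric coupling [6,11] and is derived in appendix B. It means that a coupler pulse also detunes the qubits, produces phases that need calibration, and passes control noise to them. Balanced mixers [12,13] cancel selected orders of such shifts at special biases. A second control can hold one frequency fixed [14], but the compensation must be recalibrated for each load.

In this paper we remove the shift at every bias and for every load, using one control. We give the circuit and its exact harmonic response (Result 1), prove that no circuit with fewer modes can match it (Result 2), and bound the flux dependence left by the junction nonlinearity (Result 3). All results are analytical.

The closest precedent is the circulator of Kerckhoff et al. [15], who introduced a synthetic rotation between pairs of circuit modes. Their inverse-inductance matrix already has the rotation form used here. Frozen at one angle and terminated symmetrically, their network would share the harmonic invariance of Result 1. They generate the rotation with four SQUID bridges, modelled as linear inductors and driven by two currents in quadrature. We obtain it from a single flux through the Josephson relation itself, and apply it to qubit coupling. To our knowledge Results 2 and 3 have no earlier counterpart.

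## II. Polyphase Coupler Model and Operation

The coupler has two rings of $M\ge3$ islands, the *stator* and the *rotor*, with phases $\varphi_j$ and $\psi_k$ (indices modulo $M$). Each island has a capacitor and a shunt to ground. Every stator island is linked to every rotor island by a junction of energy $E$ and capacitance $c$. We set $\hbar=\Phi_0/2\pi=1$ and $\alpha_j=2\pi j/M$. The link energy is

$$V_\theta=-E\sum_{j,k}\cos(\varphi_j-\psi_k+\theta+\alpha_j-\alpha_k)=-E\,{\rm Re}\big(e^{i\theta}ST^*\big), \tag{2}$$

where $S=\sum_je^{i(\varphi_j+\alpha_j)}$ and $T=\sum_ke^{i(\psi_k+\alpha_k)}$. The control flux $\theta$ threads one loop, and the offsets $\alpha_j$ are static fluxes [appendix A]. Setting $M=1$ would give the DTC. For $M\ge3$ the role of its central junction energy is played by $\kappa=ME/2$.

Write $\chi=(\varphi,\psi)$, and let $\xi_a,\xi_b$ be the phases of the data qubits. The Lagrangian is

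$$\begin{aligned}\mathcal L={}&\tfrac12\dot\chi^T\mathsf C\dot\chi-\sum_jW_1(\varphi_j)-\sum_kW_2(\psi_k)-V_\theta\\&+\sum_{p=a,b}\big[\tfrac12C_p\dot\xi_p^2-U_p(\xi_p)\big]-\dot\xi_a\,u\cdot\dot\varphi-\dot\xi_b\,v\cdot\dot\psi .\end{aligned} \tag{3}$$

Offset charges are set to zero, and we impose three design conditions.

- The two ring blocks of $\mathsf C$ are symmetric and circulant, and every entry between the rings is $-c$.
- The port capacitances satisfy $u_{-j}=u_j$ and $v_{-k}=-v_k$. We call the ports *matched* if $u_j\propto\cos\alpha_j$ and $v_k\propto\sin\alpha_k$.
- The shunts are junctions, $W_i=k_i(1-\cos\varphi)$, or inductors, $W_i=k_i\varphi^2/2$, with $2\kappa<\sqrt{k_1k_2}$.

For $M=4$, matched ports are two floating qubits, one across stator islands 0 and 2 and one across rotor islands 1 and 3.

We also consider *SQUID links*. Each link is then a symmetric SQUID whose junctions have energy $E/2$ and offsets $\pm(\theta+\alpha_j-\alpha_k)$, with one line threading all the SQUIDs. This replaces $V_\theta(\chi)$ by $\frac12[V_\theta(\chi)+V_\theta(-\chi)]$. Results 1 and 3 hold for both kinds of link.

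### A. Derivation of the effective coupling

Since $S=T=0$ at $\chi=0$, the flux does not move the equilibrium. Define the stator doublet

$$r_1=(x_1,y_1)=\sqrt{2/M}\,\sum_j(\cos\alpha_j,\sin\alpha_j)\,\varphi_j ,$$

and the rotor doublet $r_2=(x_2,y_2)$ likewise. To second order,

$$V_\theta=-\kappa\,r_1^TR(\theta)\,r_2,\qquad R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}. \tag{4}$$

The flux therefore leaves the strength of hybridization fixed. It only selects the rotor direction with which a given stator direction hybridizes.

Let $\mathsf K_\theta$ be the Hessian of the coupler potential and $G=(\mathsf K_\theta-\omega^2\mathsf C)^{-1}$. The ports see the coupler through $G_{aa}=u^TGu$, $G_{bb}=v^TGv$ and $G_{ab}=u^TGv$, with $u$ and $v$ padded by zeros.

**Result 1.** *At every frequency, $G_{aa}$ and $G_{bb}$ are independent of $\theta$, and*

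$$G_{ab}=\frac{\hat u\hat v\,\kappa\,\sin\theta}{D_1D_2-\kappa^2},\qquad D_i=k_i-\omega^2C_i . \tag{5}$$

*Here $C_i$ is the eigenvalue of $\mathsf C$ on doublet $i$, $\hat u$ is the $x_1$ component of $u$, and $\hat v$ is the $y_2$ component of $v$.*

The proof is in appendix B and uses no rotating-wave or dispersive approximation. For linear loads of stiffness $k_p$, the coupled frequencies solve

$$F_a(\omega)F_b(\omega)=\Sigma(\omega)^2\sin^2\theta, \tag{6}$$

where $F_p=k_p-\omega^2C_p-\omega^4G_{pp}$ and $\Sigma\sin\theta=\omega^4G_{ab}$. Neither $F_p$ nor $\Sigma$ contains $\theta$. The dressed qubit frequencies, which are roots of $F_a$ and $F_b$, are fixed. Only the mutual level repulsion of the qubits depends on flux.

If both dressed frequencies equal $\omega_q$, the roots of Eq. (6) are $\omega_q\pm g_{\rm eff}$ to first order in $\Sigma$, with

$$g_{\rm eff}=\frac{\Sigma(\omega_q)\sin\theta}{\sqrt{F_a'F_b'}}\approx\frac{g_ag_b\,g_L}{\Delta_1\Delta_2-g_L^2}\,\sin\theta . \tag{7}$$

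The last form is the dispersive rotating-wave limit. In it, $\Delta_i=\omega_q-\omega_i$, $\omega_i^2=k_i/C_i$, $g_{a,b}$ are the qubit–doublet couplings, and $g_L=\kappa/(2\sqrt{C_1C_2\omega_1\omega_2})$. The maximum of Eq. (7) equals the leading DTC coupling [3] for the same parameters. Unlike in the DTC, neither the junction capacitance nor the qubit frequency displaces the zero.

**Result 2.** *Consider any lossless reciprocal harmonic coupler with fixed capacitances, capacitive ports, and a stiffness matrix depending continuously on $\theta$ in an interval. Suppose $G_{aa}$ and $G_{bb}$ are independent of $\theta$ at all frequencies, while $G_{ab}$ is not. Then at some $\theta$ the port response has two distinct poles with residues of rank two, so at least four modes couple to the ports.*

The proof is in appendix B. Since $\theta$ may label any path of several controls, extra bias lines cannot give this property to a one- or two-mode coupler, such as those of Refs. [2–4,10]. With matched ports, the polyphase coupler presents exactly four modes and attains the bound.

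### B. Effect of the junction nonlinearity

We now keep all the cosines. To separate the shift caused by the coupler from the qubit–qubit interaction, we clamp $\xi_b=0$ and call the resulting Hamiltonian $H_a(\theta)$. Qubit $a$ may have any potential $U_a\ge0$ giving a discrete spectrum, and any coupling strength. The statements for qubit $b$ are the same.

For inductive shunts, let $H_c$ be the coupler Hamiltonian with both ports clamped and $E=0$. Denote its ground energy by $\mathcal E_0$, its lowest frequency by $\omega_{\min}$, and the largest eigenvalue of its ground-state phase covariance by $\sigma^2$. Put $\bar g=\kappa\sigma^2$, which is approximately $g_L$ for similar rings.

**Result 3.** *The spectrum of $H_a(\theta)$ has period $2\pi/M$. Suppose its $n$th eigenvalue $\lambda(\theta)$ is simple and stays at least $\Delta_g$ from the rest of the spectrum for all $\theta$. Let $\bar\lambda$ be its mean and $\lambda_{\max}$ its maximum. Then*

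$$|\lambda(\theta)-\bar\lambda|\le\frac{\Delta_g\,\rho^M}{(1-\rho^M)^2},\qquad\rho=\frac{\Lambda}{\Lambda+\Delta_g}<1 . \tag{8}$$

*For either kind of shunt one may take $\Lambda=2M^2E$. For inductive shunts with $8\bar g<\omega_{\min}$ one may instead take*

$$\Lambda=\frac{16\,\bar g\,(\lambda_{\max}-\mathcal E_0+\omega_{\min}+\Delta_g)}{\omega_{\min}-8\bar g}. \tag{9}$$

The proof is in appendix C. At fixed $M$, the flux dependence is $O(E^M)$ while the coupling is of order $E$. In the DTC both are of order $E$. Equation (9) contains no explicit $M$, so the shift falls exponentially with $M$ at fixed $\kappa$. Appendix C exhibits a family for which all the constants are independent of $M$.

A level of the circuit with both qubits can be written as

$$\lambda(u,v)=\lambda(u,0)+\lambda(0,v)-\lambda(0,0)+\lambda_{ab}.$$

Result 3 applies to the first three terms. The remainder $\lambda_{ab}$ vanishes when either qubit is detached and represents their interaction.

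The constants in Eq. (9) are conservative. At the coupling strength of Ref. [3], $\rho$ exceeds $0.9$, so the bound says little at small $M$. We therefore also compute the shift for $M=4$ with SQUID links, inductive shunts and matched ports. To first order in the quartic terms, the flux-dependent part of the qubit frequency is proportional to $\cos4\theta$ and obeys [appendix D]

$$|\delta\omega_a|\lesssim\frac{g_L}{8}\,\frac{4g_a^2}{\omega_a\omega_1}\,\big(p_2^2+|p_1p_2|\big). \tag{10}$$

Here $p_1$ and $p_2$ are the zero-point amplitudes of the qubit mode on the stator and rotor doublets.

As an example we use values from Ref. [3]: $(g_a,g_L,|\Delta_i|,\omega_a)/2\pi=(0.25,\,0.31,\,1.1,\,4.7)$ GHz, with the coupler above the qubits and $\sigma^2\approx0.12$. Then $|p_1|\approx0.25\sigma$ and $|p_2|\approx0.07\sigma$, and Eq. (10) gives about 1 kHz. The corresponding DTC amplitude is $g_a^2g_L/\Delta_1^2\approx2\pi\times16$ MHz. This comparison is for an ideal circuit, and Sec. V treats fabrication errors.

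### C. Coupling nearly degenerate qubits

By Eq. (6), qubits that are resonant at idle stay resonant throughout a slow flux pulse. To first order in $\Sigma$, the pulse produces exchange without flux-induced single-qubit phases. In an array, each coupler adds a constant to the $F_p$ of its qubits. Switching one coupler therefore disturbs neighbouring gates only through the interaction it turns on.

The zero at $\theta=0$ is also exact in the nonlinear circuit. If $U_a$ is even, the map

$$\Pi:\quad\varphi_j\to-\varphi_{-j},\quad\psi_k\to-\psi_{-k},\quad\xi_a\to-\xi_a,\quad\xi_b\to\xi_b \tag{11}$$

sends $H(\theta)$ to $H(-\theta)$. At idle, $\Pi$ is conserved. The dressed states $|1_a0_b\rangle$ and $|0_a1_b\rangle$ have opposite parity, so they cannot mix at any detuning.

This symmetry does not forbid a ZZ interaction, and we do not claim that single-junction links are free of it. It can be removed without losing Results 1 and 3. For $M=4$ with SQUID links and suitably balanced capacitors, the idle Hamiltonian separates the two qubits completely [appendix D]. With the coupling on, the usual ZZ shift due to qubit anharmonicity remains.

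## III. Coupling with a parametric drive

Take inductive shunts and matched ports. A time-dependent flux can drive the uniform mode of each ring through the link capacitances. For single-junction links this replaces $\theta(t)$ in Eq. (4) by $\vartheta(t)=\theta+\bar\varphi-\bar\psi$, where the ring averages $\bar\varphi,\bar\psi$ respond linearly to $\dot\theta$. For symmetric SQUID links the drive on these modes cancels and $\vartheta=\theta$.

With port $b$ clamped, eliminating the rotor from the harmonic equations gives the stator the force

$$\kappa^2\int dt'\,G_2(t-t')\,R\big(\vartheta(t)-\vartheta(t')\big)\,r_1(t'), \tag{12}$$

where $G_2$ is the retarded transform of $1/D_2$. Only increments of the flux appear. The driven qubit frequency is therefore exactly independent of the dc bias, for any waveform and amplitude.

For $\vartheta=A\sin\omega_dt$, the Jacobi–Anger expansion gives $\sin\vartheta=2J_1(A)\sin\omega_dt+\dots$. At $\omega_d=|\omega_b-\omega_a|$ and to first order in $g_L$,

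$$g^p_{\rm eff}\approx\frac{g_ag_bg_L\,J_1(A)}{\Delta_1\Delta_2},$$

now with $\Delta_1=\omega_a-\omega_1$ and $\Delta_2=\omega_b-\omega_2$.

The time average of $R(\vartheta(t)-\vartheta(t-\tau))$ is $\sum_nJ_n^2(A)\cos(n\omega_d\tau)$ times the identity. Put $\Delta'=\omega_a-\omega_2$. Away from sideband resonances and to second order in $g_L$, the drive-induced shift is

$$\delta\omega_a\approx\frac{g_a^2g_L^2}{\Delta_1^2}\Big[\sum_n\frac{J_n^2(A)}{\Delta'+n\omega_d}-\frac1{\Delta'}\Big]\approx\frac{g_a^2g_L^2A^2\omega_d^2}{2\Delta_1^2\Delta'^3}. \tag{13}$$

The last step assumes $\omega_d,\,A\omega_d\ll|\Delta'|$. Fast drives thus still cause a shift. It vanishes for slow drives at any amplitude, whereas DTC rectification persists as $\omega_d\to0$.

## IV. Coupling to a waveguide

An open linear circuit at port $b$ makes $F_b$ complex. To lowest order in $\Sigma^2$, Eq. (6) displaces the qubit frequency by $\Sigma^2\sin^2\theta/(F_a'F_b)$. The emission rate therefore follows $\sin^2\theta$. If port $b$ feeds the line through a resonator tuned so that $F_b(\omega_a)$ is imaginary, the displacement is pure damping at every bias. Slowly shaped photons then need no chirp correction at this order.

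At idle, $\Pi$ remains conserved, because it acts trivially on anything attached to port $b$. The odd state $|1_a\rangle$ therefore cannot relax to the even ground state through that port, however many photons are emitted.

## V. Energy relaxation and coherence considerations

Losses that are uniform around each ring make the $D_i$ complex and leave the proof of Result 1 unchanged. Purcell decay through the coupler is then independent of flux. Also, $\partial_\theta V_\theta$ has no term linear in $\chi$, so the doublets have no linear decay into the control line.

Results 1 and 3 suppress dephasing from the control flux at every bias. They do not cover noise in the other loops. For $M=4$ with single-junction links, matched ports and even $U_a,U_b$, a further exact statement holds [appendix E]. At idle, every simple level of the complete nonlinear circuit is first-order insensitive to all but two of the 16 independent loop fluxes. Those two loops consist only of links and need no bias, so they can be made small. To lowest order in $E$, each qubit senses one of them, with a quarter of the DTC's idle slope.

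Fabrication errors will set the practical limit [appendix E]. Independent link errors of relative size $\varepsilon$ restore an rms shift of at most $2\sqrt2\,\varepsilon/M$ times the DTC amplitude, to leading order. This is 1.4% for $M=4$ and $\varepsilon=2\%$. A 60 MHz splitting of the rotor doublet adds about 0.3 MHz peak to peak for the parameters above. The other cost is hardware: $M^2$ links, wire crossings, and $2(M-1)$ static fluxes.

In summary, replacing each DTC transmon by a symmetric ring turns the control flux into a rotation angle. The coupler then has an internally defined sinusoidal tuning curve and no harmonic frequency shift, using the least possible number of active modes. With inductive shunts, the shift left by the nonlinearity is exponentially small in the number of islands.

## Appendix A: Circuit derivation

In the variables $\tilde\varphi_j=\varphi_j+\alpha_j+\theta$ and $\tilde\psi_k=\psi_k+\alpha_k$, the links of Eq. (2) have no offsets. Loops made only of links thus enclose no flux, and successive shunts of one ring enclose $\Phi_0/M$. The control threads the loop between the ground returns of the two rings. We neglect wiring inductance.

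The matrix $\mathsf C$ is the island capacitance matrix with both ports clamped, after floating pad modes have been eliminated. It can be made circulant by topping up the ground and mutual capacitances of each ring with fixed capacitors. For $M=4$, one can instead place shorted dummy pads on the unused island pairs.

For both kinds of shunt, $|e^{i\varphi}-1|^2\le2W_i(\varphi)/k_i$. Since $S=\sum_je^{i\alpha_j}(e^{i\varphi_j}-1)$, the Cauchy–Schwarz inequality gives $|S|^2\le(2M/k_1)\sum_jW_1$, and similarly for $T$. Hence

$$|V_\theta|\le\frac{2\kappa}{\sqrt{k_1k_2}}\Big(\sum_jW_1+\sum_kW_2\Big),$$

and $\chi=0$ is the global minimum for every $\theta$.

With $\xi_b$ clamped, the Legendre transformation gives

$$H_a=\tfrac12n^T\mathsf C^{-1}n+\sum_jW_1+\sum_kW_2+V_\theta+\frac{(n_a+u^T\mathsf C^{-1}n)^2}{2C_a'}+U_a , \tag{A1}$$

where $n,n_a$ are the conjugate charges and $C_a'=C_a-u^T\mathsf C^{-1}u>0$. The last two terms are nonnegative, so for inductive shunts $H_a\ge H_c+V_\theta$.

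## Appendix B: Analytical derivation of the effective coupling

### 1. Proof of Result 1

For $M\ge3$ the vectors $\sqrt{2/M}\cos\alpha_j$ and $\sqrt{2/M}\sin\alpha_j$ are orthonormal. Put $z_i=x_i+iy_i$. To first order, $S=i\sqrt{M/2}\,z_1$ and $T=i\sqrt{M/2}\,z_2$. The quadratic link energy is therefore $-\kappa\,{\rm Re}(e^{i\theta}z_1z_2^*)$, which is Eq. (4). It is even in $\chi$, so SQUID links give the same form.

A symmetric circulant matrix is a scalar on each real Fourier sector, and the block $-c$ couples only the uniform modes. Thus $\mathsf K_\theta-\omega^2\mathsf C$ is block diagonal in Fourier sectors, and only the doublet block contains $\theta$. Using $RR^T=I$,

$$\begin{pmatrix}D_1I&-\kappa R\\-\kappa R^T&D_2I\end{pmatrix}^{-1}=\frac1{D_1D_2-\kappa^2}\begin{pmatrix}D_2I&\kappa R\\\kappa R^T&D_1I\end{pmatrix}.$$

The diagonal blocks are independent of $\theta$, and hence so are $G_{aa}$ and $G_{bb}$. The odd vector $v$ has no uniform component, so only the doublets contribute to $G_{ab}$. There $u$ lies along $x_1$ and $v$ along $y_2$, which selects $R_{12}=\sin\theta$ and gives Eq. (5).

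The island equations give $\chi=-\omega^2G(u\xi_a+v\xi_b)$. Substituting into the port equations yields

$$F_a\xi_a=\omega^4G_{ab}\,\xi_b,\qquad F_b\xi_b=\omega^4G_{ab}\,\xi_a ,$$

and hence Eq. (6). The second form of Eq. (7) follows from $D_i\approx-2\omega C_i\Delta_i$, $F_p'\approx-2\omega C_p$ and $g_a\approx\omega\hat u/(2\sqrt{C_aC_1})$, with the analogous expression for $g_b$.

### 2. A single tunable element

For a change $\mathsf K\to\mathsf K+\delta k\,ee^T$, we have $\delta G=-\delta k\,Gee^TG/(1+\delta k\,e^TGe)$. This has rank one, so $\delta G_{aa}\,\delta G_{bb}=(\delta G_{ab})^2$. For degenerate dispersive qubits,

$$\delta\omega_p=-\frac{\omega^3\delta G_{pp}}{2C_p},\qquad|\delta g_{\rm eff}|=\frac{\omega^3|\delta G_{ab}|}{2\sqrt{C_aC_b}},$$

which gives Eq. (1). This covers the DTC up to the weak flux dependence of its shunts.

### 3. Proof of Result 2

Expand $G_{pq}=\sum_mr^{(m)}_{pq}/(\omega_m^2-\omega^2)$ over the distinct eigenvalues of $\mathsf C^{-1/2}\mathsf K_\theta\mathsf C^{-1/2}$. Each $r^{(m)}$ is the Gram matrix of the projections of $\mathsf C^{-1/2}u$ and $\mathsf C^{-1/2}v$ onto one eigenspace. Therefore

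$$\big(r_{ab}^{(m)}\big)^2\le r_{aa}^{(m)}r_{bb}^{(m)},\qquad\sum_mr_{ab}^{(m)}=u^T\mathsf C^{-1}v . \tag{B1}$$

By hypothesis the poles and residues of $G_{aa}$ and $G_{bb}$ are constant. By the first relation, $G_{ab}$ has poles only in the fixed finite set of their common poles. Its residues are continuous in $\theta$, because they are fixed linear combinations of its values at finitely many nonreal $\omega^2$.

Call a common pole *free* at $\theta$ if the inequality in (B1) is strict, that is, if its residue has rank two. A pole that is not free has one of two fixed values of $r_{ab}^{(m)}$. Suppose that no two poles are ever free at the same $\theta$.

If no pole is ever free, all residues are constant by continuity. Otherwise, take a connected component $I$ of the open set on which some pole $m$ is free. On $I$ all other residues are constant, and the sum rule makes $r^{(m)}_{ab}$ constant too. By continuity, pole $m$ is still free at any boundary point of $I$ in the control interval. So $I$ is the whole interval.

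In both cases $G_{ab}$ is constant, which contradicts the hypothesis. Hence two poles are free at some $\theta$, and each needs an eigenspace of dimension at least two.

## Appendix C: Flux dependence of the nonlinear circuit

### 1. Periodicity

The relabelling $\psi_k\to\psi_{k+1}$ preserves $\mathsf C$, the shunts and port $a$. It multiplies $T^*$ by $e^{2\pi i/M}$. Thus $H_a(\theta)$ and $H_a(\theta+2\pi/M)$ are unitarily equivalent.

### 2. A bound on the link energy that is uniform in $M$

Let $B=E|S||T|$, averaged over $\chi\to-\chi$ for SQUID links. Then $|V_\theta|\le B\le M^2E$. For inductive shunts, let $N$ be the total excitation number of $H_c$. We show that, as quadratic forms,

$$B\le8\bar g\,(N+1). \tag{C1}$$

The ground state $\Omega$ of $H_c$ defines a centred Gaussian measure $d\mu=\Omega^2d\chi$ with covariance $\Gamma\le\sigma^2$. For a normalized state $f\Omega$, passing to normal modes gives $\langle N\rangle=\int\nabla f^\dagger\Gamma\nabla f\,d\mu$.

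We use three standard inequalities [16,17], valid for $\int|f|^2d\mu=1$, real $h$, and real Lipschitz $F$ of mean zero:

$$\begin{gathered}\int|f|^2\ln|f|^2d\mu\le2\int\nabla f^\dagger\Gamma\nabla f\,d\mu,\\\int h|f|^2d\mu\le\int|f|^2\ln|f|^2d\mu+\ln\int e^hd\mu,\\\int e^Fd\mu\le\exp\big(\tfrac12\sigma^2\sup|\nabla F|^2\big).\end{gathered}$$

These are Gross's logarithmic Sobolev inequality, the entropy inequality, and the Gaussian concentration bound.

Let $X=({\rm Re}\,S,{\rm Im}\,S,{\rm Re}\,T,{\rm Im}\,T)$. All islands of a ring have the same variance and $\sum_je^{i\alpha_j}=0$, so $X$ has mean zero. For $s\in\mathbb R^4$ we have $|\nabla(s\cdot X)|^2\le M|s|^2$. Hence

$$\int e^{s\cdot X}d\mu\le e^{M\sigma^2|s|^2/2}.$$

Average this over a Gaussian $s$ with variance $2t$ per component, where $t=1/(4M\sigma^2)$. The result is

$$\int e^{t|X|^2}d\mu\le(1-2tM\sigma^2)^{-2}=4 .$$

The first two inequalities, with $h=t|X|^2$, now give $t\langle|X|^2\rangle\le2\langle N\rangle+\ln4$. Since $|S||T|\le|X|^2/2$,

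$$\langle B\rangle\le4ME\sigma^2\big(\langle N\rangle+\ln2\big),$$

which implies (C1). The qubit coordinate is a spectator in this inequality. The bound also covers SQUID links, because $N$ is invariant under $\chi\to-\chi$.

Equation (A1) gives $H_a-\mathcal E_0\ge\omega_{\min}N-B$. Combining this with (C1),

$$B\le\beta\,(H_a-\mathcal E_0+\omega_{\min}),\qquad\beta=\frac{8\bar g}{\omega_{\min}-8\bar g}. \tag{C2}$$

### 3. Continuation to complex flux

Fix a real $\theta$, and let $\zeta$ lie on the circle $|\zeta-\lambda(\theta)|=\Delta_g/2$. Every eigenvalue $\ell$ of $H_a(\theta)$ satisfies $|\ell-\zeta|\ge\Delta_g/2$ and $\ell\le\lambda_{\max}+\Delta_g/2+|\ell-\zeta|$. Equation (C2) then gives

$$\big\|B^{1/2}(H_a-\zeta)^{-1}B^{1/2}\big\|\le\beta\sup_\ell\frac{\ell-\mathcal E_0+\omega_{\min}}{|\ell-\zeta|}\le\frac\Lambda{\Delta_g}, \tag{C3}$$

with $\Lambda$ as in Eq. (9). For either kind of shunt, $B\le M^2E$ bounds the same norm by $\Lambda/\Delta_g$ with $\Lambda=2M^2E$.

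For real $y$ and complex $z$, Taylor's series gives $|\cos(y+z)-\cos y|\le e^{|z|}-1$. Hence $V_{\theta+z}-V_\theta=B^{1/2}QB^{1/2}$, where $Q$ is a multiplication operator with $|Q|\le e^{|z|}-1$. By (C3), the resolvent series converges on the circle whenever

$$|z|<\eta_0=\ln(1+\Delta_g/\Lambda)=\ln(1/\rho).$$

The spectral projection inside the circle is then holomorphic in $z$ and keeps rank one [18]. So $\lambda$ has a holomorphic continuation to this disc, with $|\lambda(\theta+z)-\lambda(\theta)|<\Delta_g/2$. On the real axis it is the $n$th eigenvalue, by continuity and the gap. The continuations from different real $\theta$ therefore agree, and they define a periodic holomorphic function on the strip $|{\rm Im}\,\theta|<\eta_0$.

Write $\lambda=\sum_m\lambda_me^{im\theta}$. For $m>0$ and $0<\eta<\eta_0$, shifting the contour gives

$$\lambda_m(e^{m\eta}-1)=\frac1{2\pi}\int_0^{2\pi}\big[\lambda(\theta-i\eta)-\lambda(\theta)\big]e^{-im\theta}d\theta .$$

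Letting $\eta\to\eta_0$ yields $|\lambda_{\pm m}|\le(\Delta_g/2)\,\rho^m/(1-\rho^m)$. By periodicity only multiples of $M$ occur, so

$$|\lambda-\bar\lambda|\le\Delta_g\sum_{l\ge1}\frac{\rho^{lM}}{1-\rho^{lM}}\le\frac{\Delta_g\,\rho^M}{(1-\rho^M)^2}.$$

This proves Result 3.

### 4. A family with uniform constants

Take inductive shunts, ring blocks $C_iI$ and matched ports. Hold $\kappa$, $Mc$, $\hat u$ and $\hat v$ fixed as $M$ grows. Then Eq. (5), $\sigma$ and $\omega_{\min}$ do not depend on $M$.

At $E=0$ the qubit couples only to $x_1$, and every other mode has one of four fixed frequencies. The spectrum measured from $\mathcal E_0$ is thus the same set for all $M$. By (C1) and the min–max principle, the links move each ordered eigenvalue $\ell$ by at most $8\bar g(\ell-\mathcal E_0+\omega_{\min})/\omega_{\min}$.

A simple qubit level therefore keeps an $M$-independent gap for all $\kappa$ below an $M$-independent threshold. Equation (8) then holds with one $\rho<1$ for the whole family.

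## Appendix D: The four-phase coupler with SQUID links

Take $M=4$, inductive shunts and matched ports. Each pair of opposite islands has a difference coordinate $p\in\{x_1,y_1\}$ or $q\in\{x_2,y_2\}$ and a mean phase. For example, $\varphi_{0,2}=m_{x_1}\pm x_1/\sqrt2$. Summing the four links between two pairs gives

$$V_\theta=-2\kappa\sum_{p,q}R_{pq}(\theta)\cos(m_p-m_q)\sin\frac p{\sqrt2}\,\sin\frac q{\sqrt2}. \tag{D1}$$

### 1. Separation at idle

Give all eight islands the same shunt and the same ground capacitance. Join adjacent islands of each ring by a capacitance equal to $c$, as in a balanced bridge. Capacitors across opposite islands may still differ between the rings, which allows $\omega_1\ne\omega_2$.

Any two islands in different pairs are now joined by $c$, so the kinetic energy has no cross terms involving the difference coordinates. The four means enter the quadratic Lagrangian only through $\sum\dot m^2$, $(\sum\dot m)^2$ and $\sum m^2$. Consequently $d_x=m_{x_1}-m_{x_2}$ and $d_y=m_{y_1}-m_{y_2}$ decouple from each other and from the corresponding sums.

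At $\theta=0$ we have $R=I$. Equation (D1) and the Lagrangian then split into three independent parts: $(\xi_a,x_1,x_2,d_x)$, $(\xi_b,y_1,y_2,d_y)$, and the two sums. All qubit–qubit interactions vanish for any $U_a$ and $U_b$.

### 2. Leading nonlinear shift

Clamp port $b$, and expand qubit $a$ about its minimum with a weak quartic anharmonicity. The quartic part of (D1) is

$$\kappa\sum_{p,q}R_{pq}\Big[\tfrac12(m_p-m_q)^2pq+\tfrac1{12}(p^3q+pq^3)\Big].$$

In terms of $w=e^{-i\theta}z_2$, the harmonic Hamiltonian is independent of $\theta$. So are the qubit's quartic term and the $p^3q$ term. The means are independent of the doublets, and $\langle(m_p-m_q)^2\rangle$ is the same for all four choices of $(p,q)$. The first term therefore only renormalizes $\kappa$.

For the $pq^3$ term we use $x^3+iy^3=\frac34|z|^2z+\frac14z^{*3}$. The only flux-dependent piece is

$$\frac\kappa{48}\,{\rm Re}\big(e^{4i\theta}z_1w^3\big).$$

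The harmonic problem splits into $(\xi_a,x_1,{\rm Re}\,w)$ and $(y_1,{\rm Im}\,w)$. The vacuum averages $b_1=\langle z_1w\rangle$ and $b_2=\langle w^2\rangle$ are therefore real. Let $p_1,p_2$ be the amplitudes of the qubit mode on $x_1$ and ${\rm Re}\,w$. By Wick's theorem, one qubit excitation changes $\langle z_1w^3\rangle$ by $6(b_1p_2^2+b_2p_1p_2)$. Thus

$$\delta\omega_a=\frac\kappa8\,\big(b_1p_2^2+b_2p_1p_2\big)\cos4\theta . \tag{D2}$$

Without the qubit the two sectors are identical. Hence $b_1$ and $b_2$ are entries of the change $\delta\tilde\Gamma$ that the qubit causes in the harmonic covariance

$$\tilde\Gamma=\frac1\pi\int_0^\infty\mathcal G\,d\nu,\qquad\mathcal G=(\mathsf K_\theta+\nu^2\mathsf C)^{-1}.$$

Block inversion gives

$$0\le\delta\mathcal G=\frac{\nu^4\,\mathcal Guu^T\mathcal G}{k_a+\nu^2C_a-\nu^4u^T\mathcal Gu}\le\frac{u^T\mathsf C^{-1}u}{C_a'}\,\mathcal G,$$

where we used $\nu^2\mathcal G\le\mathsf C^{-1}$ and $\mathcal Guu^T\mathcal G\le(u^T\mathcal Gu)\mathcal G$. It follows that

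$$|b_{1,2}|\le\frac{u^T\mathsf C^{-1}u}{C_a'}\,\|\tilde\Gamma\|\approx\frac{4g_a^2}{\omega_a\omega_1}\,\sigma^2 .$$

Together with (D2), this gives Eq. (10). In the dispersive limit, $|p_1|\approx\sigma|g_a\Delta_2/(\Delta_1\Delta_2-g_L^2)|$ and $|p_2|\approx|p_1g_L/\Delta_2|$.

## Appendix E: Noise analysis

### 1. Flux noise at idle

Take $M=4$, single-junction links, matched ports and even $U_a,U_b$. The shunts form a spanning tree, so any static flux error can be written as offsets $\delta_{jk}$ on the 16 links. Let $\gamma_{jk}=\partial\lambda/\partial\delta_{jk}$ for a simple level, evaluated at $\theta=0$ and $\delta=0$.

The map $\Pi$ gives $\gamma_{jk}=-\gamma_{-j,-k}$. Rotating both rings by two sites and reversing $\xi_a$ and $\xi_b$ gives $\gamma_{jk}=\gamma_{j+2,k+2}$. Together these force $\gamma_{jk}=0$ when $j-k$ is even, and

$$\delta\lambda=\gamma_{01}(\delta_{01}-\delta_{21}+\delta_{23}-\delta_{03})+\gamma_{10}(\delta_{10}-\delta_{30}+\delta_{32}-\delta_{12}).$$

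The two brackets are the fluxes through two loops of four links each.

### 2. Parameter errors

Give link $(j,k)$ a complex relative error $e_{jk}$, which describes both its energy and its offset. To first order in the errors and lowest order in $E$, the shift of qubit $a$ with a matched port is proportional to the change in the $x_1$ stiffness,

$$\delta k_{x_1}=\frac{2E}M\sum_{j,k}\cos^2\alpha_j\;{\rm Re}\big[e_{jk}\,e^{i(\theta+\alpha_j-\alpha_k)}\big].$$

The corresponding DTC quantity is $\kappa\cos\theta$, with the same proportionality constant.

For independent zero-mean errors with $\langle|e_{jk}|^2\rangle\le\varepsilon^2$, the inequality $\sum_j\cos^4\alpha_j\le M/2$ bounds the rms value by $\sqrt2E\varepsilon=2\sqrt2\,\varepsilon\kappa/M$. For $M=4$ and $\theta=0$, a single offset $\delta_{01}$ gives $\delta k_{x_1}=\kappa\delta_{01}/4$, which is the slope quoted in Sec. V.

Finally, the qubit mode has weight $(p_2/\sigma)^2$ on the rotor direction $(\cos\theta,\sin\theta)$. A rotor splitting $\delta_r$ therefore gives a first-order peak-to-peak shift $(p_2/\sigma)^2\delta_r$. This is about $0.005\,\delta_r$ for the parameters of Sec. II B.
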